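\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Almost planar quasi-transitive graphs via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackay, MacManus and Spriano proved the $k$-planar conjecture of Georgakopoulos
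and Papasoglu for coarsely simply connected graphs. We give a short
combinatorial proof of their theorem. For one-ended graphs it consists of one
compactness argument and a count modulo~$2$, and the general case follows by
accessibility. The proof needs only that cycles of bounded length generate the
cycle space.
\end{abstract}

\maketitle

\section{Introduction}

Groups with planar Cayley graphs have been studied since Maschke \cite{Mas96}.
Up to finite index they can be recognised from their large-scale geometry. By a
theorem of MacManus \cite[Cor.~D]{Mac23}, a finitely generated group is
quasi-isometric to a planar graph exactly when it is \emph{virtually planar},
that is, when a subgroup of finite index has a planar Cayley graph.

One would like to know whether this rigidity survives when a few crossings are
allowed. A graph is \emph{$k$-planar} if it has a drawing in the plane in which
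no edge crosses more than $k$ others, and \emph{almost planar} if this holds
for some $k$. Benjamini and Schramm \cite{BS96} introduced almost planarity
into coarse geometry. Georgakopoulos and Papasoglu \cite[Prob.~9.4]{GP25} asked
whether it gives anything new for \emph{quasi-transitive} graphs, those with
finitely many orbits of vertices.

\begin{conjecture}[The $k$-planar conjecture]\label{conj}
Among connected, locally finite, quasi-transitive graphs, the almost planar
ones are exactly those quasi-isometric to planar graphs.
\end{conjecture}

Mackay, MacManus and Spriano \cite[Thm.~A]{MMS26} proved this for coarsely
simply connected graphs, which include hyperbolic graphs and Cayley graphs of
finitely presented groups. This paper gives an elementary proof of their
theorem. It works under the homological version of their hypothesis, which we
call \emph{coarse acyclicity} (Definition~\ref{def:acyclic}).

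\begin{restatable}{alphtheorem}{mainresult}\label{thm:main}
Suppose that a connected, locally finite, quasi-transitive graph $\Gamma$ is
coarsely simply connected or, more generally, coarsely acyclic. Then the
following are equivalent.
\begin{enumerate}
\item $\Gamma$ is almost planar.
\item $\Gamma$ is quasi-isometric to a planar graph.
\end{enumerate}
\end{restatable}

Together with the theorem of MacManus quoted above, this gives the following.
The finitely presented case is in \cite{MMS26}.

\begin{alphcor}
For a finitely generated group with a coarsely acyclic Cayley graph, almost
planarity and virtual planarity are equivalent.
\end{alphcor}

The substance of Theorem~\ref{thm:main} is the one-ended case. If we place a
vertex at each crossing of a drawing, we obtain a planar graph which is a
quotient of a subdivision of $\Gamma$. The quotient map can fail to be a
quasi-isometry only by identifying distant vertices. We show that such
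identifications are never needed.

\begin{restatable}{alphtheorem}{oneended}\label{thm:one}
Let $\Gamma$ be connected, locally finite, quasi-transitive, coarsely acyclic
and one-ended. Suppose that $\Gamma$ can be made planar by identifying its
vertices in classes of size at most $\kappa$. Then this can be done with
classes of size at most $\kappa$ and of uniformly bounded diameter in $\Gamma$.
\end{restatable}

\subsection{Known approaches to the conjecture}

The implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:main} holds for all
connected graphs of bounded degree \cite{BS96,EG24}. For the converse, Esperet
and Giocanti \cite[\S6]{EG24} suggested looking for a drawing in which crossing
edges are close in the graph. Theorem~\ref{thm:one} is a statement of this
kind.

The only earlier proof of (1)$\Rightarrow$(2) for coarsely simply connected
graphs that we know of is the one in \cite{MMS26}. The later extension to
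minor-excluded targets \cite{Mac26} uses that result as an input. The one-ended
case is treated in \cite{MMS26} in two stages. The first shows that $\Gamma$ is
quasi-isometric to $\R^2$ or maps regularly to $\mathbb H^2$. It uses the
Varopoulos inequality, the structure of graphs of quadratic growth, and the
quasisymmetric theory of Gromov boundaries. The second stage turns a regular
map to $\mathbb H^2$ into a quasi-isometry. It uses two limiting arguments,
asymptotic dimension, and a notion of stability inspired by Bonk and Kleiner
\cite{BK02}.

Our proof has no counterpart of the first stage, and does not distinguish the
Euclidean case from the hyperbolic one. From the second stage we keep one idea,
that of minimising a multiplicity: Lemma~\ref{lem:minimal} is adapted from the
width-visibility argument of \cite[\S4.1]{MMS26}. A parity count replaces the
rest. The only outside facts used for Theorem~\ref{thm:one} are the Jordan
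curve theorem for polygons and the fact that planarity of a countable graph can
be tested on finite subgraphs. On the other hand, the longer route of
\cite{MMS26} also identifies the quasi-isometry type of $\Gamma$, and its first
stage needs no hypothesis on cycles. We do not reprove those additional
results.

Two further ideas have precedents. Splitting a cut along short cycles is
Tim\'ar's approach \cite{Tim07} to a theorem of Babson and Benjamini
\cite{BB99}. Winding numbers and second cohomology were used to recognise
planar groups by Bowditch \cite{Bow04}. Finally, as in \cite{MMS26}, the
reduction to one end rests on Hamann's accessibility theorem \cite{Ham18}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Let $\Gamma$ be one-ended, and draw a planar quotient of it. To each face $p$
we attach the finite set $S_p$ of short cycles of $\Gamma$ which wind around
$p$ an odd number of times. Moving $p$ across an edge changes $S_p$ by the
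coboundary of that edge. So all the sets $S_p$ define the same compactly
supported cohomology class, which one can think of as the degree of the drawing
modulo~$2$.

The degree may vanish, as it does when the grid $\Z^2$ is folded in half.
However, compactness gives a quotient in which every ball of some fixed radius
in $\Gamma$ contains the whole of $S_p$ for a nearby face $p$. For this
quotient we prove two claims.

First, the degree is not zero. Otherwise a large ball in the quotient would be
a sum of small sets lying near its boundary, and none of these contains its
centre. Second, no two distant vertices are identified. Otherwise two distant
sets $S_p$ and $S_q$ would differ by the coboundary of a few edges. So few
edges cannot span the gap between them, so $S_p$ would itself be a coboundary
and the degree would be zero.

This proves Theorem~\ref{thm:one}. A general $\Gamma$ is a tree of finite and
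one-ended pieces, and we join planar models of the pieces by bridges.

\subsection{Questions}

Lemma~\ref{lem:minimal} makes no real use of short cycles, but the parity
argument does. A positive answer to the following would give the one-ended case
of Conjecture~\ref{conj}.

\begin{question}
Does Theorem~\ref{thm:one} hold without coarse acyclicity?
\end{question}

\section{Preliminaries}

Graphs are simple, except that quotient graphs may have loops and parallel
edges. Sets are added modulo $2$, so $+$ denotes symmetric difference. A cycle
or a set of edges \emph{lies in} a vertex set if all of its vertices or
endpoints do.

\subsection{Coarse geometry}

We write $d$ for the path metric of a connected graph and $B(x,R)$ for a closed
ball. All our quasi-isometries come from the next observation.

\begin{lemma}\label{lem:qi}
Let $f\colon V(\Lambda)\to V(\Gamma)$ be a $1$-Lipschitz surjection between
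connected graphs, such that every edge of $\Gamma$ is the image of an edge of
$\Lambda$. If the fibres of $f$ have diameter at most $L$, then $f$ is a
quasi-isometry.
\end{lemma}

\begin{proof}
Lifting a geodesic one edge at a time gives
$d(x,y)\le (L+1)\,d(f(x),f(y))+L$.
\end{proof}

\begin{definition}[Coarsely acyclic]\label{def:acyclic}
A connected graph is \emph{coarsely simply connected} if, for some $m\geq 3$,
filling each cycle of length at most $m$ with a disc gives a simply connected
complex. It is \emph{coarsely acyclic} if, for some $m\ge 3$, every cycle is,
as an edge set, a finite sum of cycles of length at most $m$.
\end{definition}

The second condition says that the filled complex has $H_1(\,\cdot\,;\Z/2)=0$,
so it follows from the first.

\subsection{Regular maps and gluings}

A map between the vertex sets of connected graphs of bounded degree is
\emph{regular} if it is Lipschitz and its fibres have bounded size.

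\begin{theorem}[{\cite[Thm.~1.8]{BS96}}]\label{thm:BS}
For a connected graph of bounded degree, being almost planar is equivalent to
having a regular map to a connected planar graph of bounded degree.
\end{theorem}

Given an equivalence relation $\sim$ on $V(\Gamma)$, we form $\Gamma/{\sim}$ by
identifying each class to a vertex and keeping every edge. Thus $\Gamma$ and
$\Gamma/{\sim}$ have the same edge set.

\begin{definition}[Gluing]
A \emph{$\kappa$-gluing} of $\Gamma$ is an equivalence relation $\sim$ on
$V(\Gamma)$, with classes of size at most $\kappa$, such that $\Gamma/{\sim}$
is planar. A \emph{gluing} is a $\kappa$-gluing for some $\kappa$.
\end{definition}

A gluing of $\Gamma$ restricts to a gluing of any subgraph.

\begin{lemma}\label{lem:subdivide}
Let $\Gamma$ be connected, almost planar and of bounded degree. For some
$\ell\geq1$, the graph obtained by subdividing every edge into a path of length
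$\ell$ has a gluing.
\end{lemma}

\begin{proof}
Take a regular map $f$ to a planar graph $H$ of bounded degree, and suppose it
is $\ell$-Lipschitz. Extend $f$ over each subdivided edge by following a
geodesic in $H$, pausing where necessary. An edge whose geodesic meets a vertex
$z$ has its endpoints in $f^{-1}(B(z,\ell))$, so the fibres still have bounded
size. Identifying each fibre to a vertex gives a subgraph of $H$ with loops and
parallel edges added, and this is planar.
\end{proof}

\subsection{Faces}\label{sec:faces}

The following compactness theorem goes back to Erd\H os.

\begin{theorem}[see \cite{DS54,Tho77}]\label{thm:compact}
A countable graph whose finite subgraphs are all planar can be drawn in the
plane without crossings and with polygonal edges.
\end{theorem}

Let $\Pi$ be a connected, locally finite graph drawn in this way. The rule
`take the leftmost turn at each vertex' partitions the directed edges into
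closed walks and two-way infinite walks. We call these walks \emph{faces}. The
\emph{sides} of an edge are the two faces, possibly equal, which contain its
two orientations. We use two standard facts.

\begin{itemize}
\item[(F1)] One can pass between any two faces through a vertex $v$ by
repeatedly switching from one side of an edge at $v$ to the other.
\item[(F2)] Let $c$ be a closed walk with no repeated edge. The components of
$\R^2\setminus c$ can be coloured black and white so that the colour changes
across every edge of $c$. Each face keeps a single component immediately to its
left, and this component contains all vertices of the face that are not on $c$.
\end{itemize}

For (F1), rotate around $v$. The colouring in (F2) is the winding number
modulo~$2$, and the last statement holds because a leftmost turn never crosses
$c$. As $c$ is a finite polygon, accumulation points of the drawing play no
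role.

\section{Proof of Theorem~\ref{thm:one}}

In this section $\Gamma=(V,E)$ and $\kappa$ are as in Theorem~\ref{thm:one}.
Let $\Delta$ be the maximum degree of $\Gamma$. Fix $m$ such that the cycles of
length at most $m$ generate all cycles, and call these cycles \emph{short}.

\subsection{Coboundaries}

For a finite set $U\subset V$, let $\delta U$ be the set of edges with exactly
one endpoint in $U$. For a finite set $A\subset E$, let $\delta A$ be the set of
short cycles with an odd number of edges in $A$. Both operators are additive. A
set of short cycles is a \emph{coboundary} if it equals $\delta A$ for some
\emph{finite} $A\subset E$.

Link two edges of a finite set $A$ if they lie on a common short cycle, and
call the resulting connected components $A_1,\dots,A_j$ the \emph{clusters} of
$A$. They have the following properties.

\begin{itemize}
\item[(C1)] The set $\delta A$ is the disjoint union of the sets $\delta A_i$.
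\item[(C2)] For each $i$, the edges in $A_i$ and the cycles in $\delta A_i$ all
lie in one set of diameter at most $m|A|$.
\end{itemize}

Indeed, a short cycle contains edges from at most one cluster, which gives
(C1). Two short cycles containing edges of $A_i$ are the ends of a chain of at
most $|A|+1$ overlapping short cycles, each of diameter at most $m/2$. This
gives (C2).

\begin{lemma}\label{lem:cuts}
The map $U\mapsto\delta U$ is a bijection from the finite subsets of $V$ to the
finite sets $A\subset E$ with $\delta A=\emptyset$. Moreover, for each $n$
there is an integer $\rho(n)$ such that every finite $U$ with $|\delta U|\le n$
has $|U|\le\rho(n)$.
\end{lemma}

\begin{proof}
We have $\delta A=\emptyset$ exactly when $A$ meets every short cycle, and
hence every cycle, in an even number of edges. This holds exactly when $A$ is
the set of edges between some vertex set and its complement. This pair of sets
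is unique because $\Gamma$ is connected, and exactly one of them is finite
because $\Gamma$ is one-ended.

Now let $|\delta U|\le n$. By (C1), each cluster of $\delta U$ has the form
$\delta U_i$ with $U_i$ finite, and then $U=\sum U_i$. By (C2) and
quasi-transitivity, there are only finitely many possibilities for such a
cluster up to automorphism. So $|U_i|$ is bounded in terms of $n$, and there
are at most $n$ terms.
\end{proof}

\subsection{The cycles around a face}

Put
\[
r=\rho(\kappa m\Delta).
\]
Given a $\kappa$-gluing $\sim$, let $\pi\colon\Gamma\to\Pi=\Gamma/{\sim}$ be
the quotient map, and set
\[
d_\sim(u,v)=d_\Pi(\pi(u),\pi(v)),\qquad
N_\sim(v)=\{u\in V: d_\sim(u,v)\le r\}.
\]
Note that $d_\sim\le d$. Since $\Pi$ has degree at most $\kappa\Delta$, the
size of a $d_\sim$-ball is bounded in terms of its radius. Draw $\Pi$ as in
Section~\ref{sec:faces}. We say that a face passes through $v\in V$ if it
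passes through $\pi(v)$.

\begin{lemma}\label{lem:faces}
One can assign a finite set $S_p$ of short cycles of $\Gamma$ to each face $p$
of $\Pi$ so that the following hold.
\begin{enumerate}
\item If $p$ passes through $v$, then every cycle in $S_p$ lies in
$N_\sim(v)$.
\item If $p$ and $q$ are the sides of an edge $e$, then $S_p+S_q=\delta\{e\}$.
\item If $p$ and $q$ pass through $u$ and $v$ respectively, and
$d_\sim(u,v)\le L$, then $S_p+S_q=\delta A$ for a set $A$ of at most
$\kappa\Delta(L+1)$ edges lying within $d_\sim$-distance $L+1$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a short cycle, and let $X$ be the set of vertices equivalent to a
vertex of $c$. Then $|X|\le\kappa m$. Let $K$ be the unique infinite component
of $\Gamma-X$, and let $U$ be the finite set of vertices outside $K$. Every
edge of $\delta U$ has an endpoint in $X$, so $|U|\le r$ by
Lemma~\ref{lem:cuts}. Every vertex of $U$ is joined to $X$ by a path in $U$, and
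$\pi(X)$ is the vertex set of the closed walk $\pi(c)$. Hence $\pi(U)$ is
connected, and $U$ has $d_\sim$-diameter at most $r$.

The connected subgraph $\pi(K)$ is disjoint from $\pi(c)$, so it lies in one
component of $\R^2\setminus\pi(c)$. Colour the components as in (F2), making
this one white. Put $c$ in $S_p$ if the component to the left of $p$ is black.

If $c\in S_p$ and $p$ passes through $v$, then $v\notin K$ by (F2). So $v$ and
$c$ both lie in $U$. This proves (1), and shows that $S_p$ is finite. The
colours on the two sides of $e$ differ exactly when $e$ is an edge of $c$,
which is (2).

For (3), take a geodesic in $\Pi$ from $\pi(u)$ to $\pi(v)$. By (F1) we can
pass from $p$ to $q$ by switching across edges incident with this geodesic. Sum
(2) over these switches.
\end{proof}

\subsection{Choosing the gluing}

The set $N_\sim(v)$ is small, but it may be spread widely over $\Gamma$.
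Following \cite[\S4.1]{MMS26}, we minimise a multiplicity to prevent this for a
coarsely dense set of vertices. It matters here that $r$ does not depend on the
$\kappa$-gluing.

\begin{lemma}\label{lem:minimal}
There are a $\kappa$-gluing $\sim$ and an integer $R$ such that every ball
$B(x,R)$ in $\Gamma$ contains $N_\sim(u)$ for some $u\in V$.
\end{lemma}

\begin{proof}
Choose a $\kappa$-gluing $\sim$ for which $b=\max_v|N_\sim(v)|$ is least.
Suppose that for each $n$ some ball $B(x_n,n)$ contains no set $N_\sim(u)$.
Pass to a subsequence with all $x_n$ in the orbit of one vertex $x$.
Translating, we get $\kappa$-gluings $\sim_n$, each with the same maximum $b$,
such that $B(x,n)$ contains no set $N_{\sim_n}(u)$.

Pass to a further subsequence along which $\sim_n$ converges pointwise on the
countable set $V\times V$. The limit $\approx$ is an equivalence relation with
classes of size at most $\kappa$. For each finite subgraph $F\subset\Gamma$ we
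have $F/{\approx}=F/{\sim_n}$ for large $n$, and this graph is planar. So
$\approx$ is a $\kappa$-gluing, by Theorem~\ref{thm:compact}.

By minimality, $|N_\approx(u)|\ge b$ for some $u$. The set $N_\approx(u)$ is
finite, and each of its elements is reached from $u$ using finitely many edges
and identifications. Hence $N_\approx(u)\subset N_{\sim_n}(u)$ for large $n$.
The latter set has at most $b$ elements, so the two are equal. But
$N_\approx(u)\subset B(x,n)$ for large $n$, a contradiction.
\end{proof}

\subsection{The parity argument}

We now show that the gluing just found is the one we want.

\oneended*

\begin{proof}
Take $\sim$ and $R$ from Lemma~\ref{lem:minimal}, and the sets $S_p$ from
Lemma~\ref{lem:faces}. For each $x\in V$, choose a vertex $u_x$ with
$N_\sim(u_x)\subset B(x,R)$ and a face $p(x)$ through $u_x$. By
Lemma~\ref{lem:faces}(1),
\begin{equation}\tag{$*$}\label{eq:local}
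d(x,u_x)\le R,\quad\text{and every cycle in $S_{p(x)}$ lies in $B(x,R)$.}
\end{equation}

\begin{claim}\label{claim:degree}
None of the sets $S_p$ is a coboundary.
\end{claim}

\begin{proof}
Suppose that one of them is. Then all of them are, by
Lemma~\ref{lem:faces}(3). By \eqref{eq:local}, the pairs $(x,S_{p(x)})$ lie in
finitely many orbits of $\Aut(\Gamma)$. So there is $R'\geq R+1$ such that, for
every $x$, we have $S_{p(x)}=\delta A$ for some $A$ lying in $B(x,R')$.

We next choose, for each face $p$, a finite edge set $A_p$ with
$\delta A_p=S_p$ which lies within $d_\sim$-distance $R'+2r$ of every vertex
that $p$ passes through. If $S_p$ is empty, take $A_p=\emptyset$. Otherwise,
let $p$ pass through $x$. Applying Lemma~\ref{lem:faces}(3) to $p$ and $p(x)$,
we get $S_p=\delta A_p$ with $A_p$ within $d_\sim$-distance $R'$ of $x$. Since
$S_p$ is not empty, Lemma~\ref{lem:faces}(1) puts every vertex of $p$ within
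$d_\sim$-distance $2r$ of $x$, as required.

Let $e$ be an edge, with sides $p$ and $q$. Lemma~\ref{lem:faces}(2) gives
$\delta(\{e\}+A_p+A_q)=\emptyset$. So by Lemma~\ref{lem:cuts} there is a finite
set $U_e\subset V$ with
\begin{equation}\tag{$**$}\label{eq:edge}
\delta U_e=\{e\}+A_p+A_q.
\end{equation}
The right-hand side lies within bounded $d_\sim$-distance of $e$, and so has
bounded size. By Lemma~\ref{lem:cuts}, $|U_e|$ is bounded too. Each vertex of
$U_e$ is within distance $|U_e|$ of an edge of $\delta U_e$. Hence there is an
integer $L$, independent of $e$, such that $U_e$ lies within $d_\sim$-distance
$L$ of each endpoint of $e$.

Fix $o\in V$ and let $W=\{v: d_\sim(o,v)\le L\}$, a finite union of classes.
Each face enters $\pi(W)$ as often as it leaves. This includes infinite faces,
which repeat no directed edge and so have both tails outside $\pi(W)$. Thus
each face traverses edges of $\delta W$ an even number of times. When we sum
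\eqref{eq:edge} over $e\in\delta W$, the terms $A_p$ therefore cancel, leaving
$\delta\bigl(\sum_{e\in\delta W}U_e\bigr)=\delta W$. By Lemma~\ref{lem:cuts},
\[
W=\sum_{e\in\delta W}U_e .
\]
Every $e\in\delta W$ has an endpoint at $d_\sim$-distance $L+1$ from $o$, so no
term on the right contains $o$. But $o\in W$, a contradiction.
\end{proof}

\begin{claim}\label{claim:close}
Let $n=\kappa\Delta(2R+1)$. If $x\sim y$, then $d(x,y)\le 2R+mn$.
\end{claim}

\begin{proof}
We have $d_\sim(u_x,u_y)\le 2R$. So Lemma~\ref{lem:faces}(3) gives a set $A$ of
at most $n$ edges with
\[
S_{p(x)}+S_{p(y)}=\delta A.
\]
Suppose that $d(x,y)>2R+mn$. By \eqref{eq:local}, the cycles in $S_{p(x)}$ are
at distance more than $mn$ from those in $S_{p(y)}$. In particular $\delta A$
is the disjoint union of these two sets. By (C1) and (C2), for each cluster
$A_i$ of $A$ the set $\delta A_i$ is contained in one of the two. Let $A'$ be
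the union of the clusters with $\delta A_i\subset S_{p(x)}$. Then
$S_{p(x)}=\delta A'$, contrary to Claim~\ref{claim:degree}.
\end{proof}

Claim~\ref{claim:close} bounds the diameter of every class, which proves the
theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The passage from one end to many is standard, and we include the details for
completeness. The decomposition below is a version of that of Thomassen and
Woess \cite[\S7]{TW93}. The reassembly follows Esperet and Giocanti
\cite[\S3]{EG24} and MacManus \cite[Cor.~C]{Mac23}.

\subsection{Accessibility}

In this subsection $\Gamma=(V,E)$ is connected, locally finite,
quasi-transitive and coarsely acyclic. Planarity plays no part. A \emph{cut} is
the set of edges between a vertex set and its complement. We use accessibility
in the following form.

\begin{theorem}[\cite{DD89,TW93,Ham18}]\label{thm:tree}
There are a tree $T$, on which $\Aut(\Gamma)$ acts with finitely many orbits of
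edges, and an equivariant map $\phi\colon V\to V(T)$ with the following
property. For an edge $\eps$ of $T$, let $C_\eps$ be the cut of $\Gamma$
between the preimages of the two components of $T-\eps$. Then the cuts $C_\eps$
are finite, non-empty and pairwise distinct, and every finite cut is a sum of
finitely many of them.
\end{theorem}

Here Hamann \cite[Thm.~3.1]{Ham18} shows that the finite cuts are generated by
cuts of bounded size. Dicks and Dunwoody \cite[Thm.~II.2.20]{DD89} then provide
an invariant nested generating family of minimal cuts of bounded size. This
family has finitely many orbits \cite[Prop.~4.1]{TW93}, and $T$ is its
structure tree \cite[\S7]{TW93}.

Let $D\geq1$ be an integer bounding the diameters of the cuts $C_\eps$. For
$v\in V$, let $T_v$ be the smallest subtree containing $\phi(B(v,D))$. Note
that $T_u$ meets $T_v$ whenever $u$ and $v$ are adjacent. For a vertex $t$ and
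an edge $\eps=st$ of $T$, put
\[
V_t=\{v\in V: t\in T_v\},\qquad V_\eps=V_s\cap V_t .
\]
Let $\Gamma_t$ be the subgraph induced on $V_t$. These subgraphs cover all
vertices and edges of $\Gamma$.

\begin{proposition}\label{prop:parts}
The following hold.
\begin{enumerate}
\item The sets $V_\eps$ are non-empty and connected. Both they and the trees
$T_v$ have uniformly bounded size.
\item The graphs $\Gamma_t$ fall into finitely many isomorphism classes. Each
is connected, quasi-transitive and coarsely acyclic, and has at most one end.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $v\in V_\eps$ exactly when some edge of $C_\eps$ lies in $B(v,D)$. So
$V_\eps$ is the union of the sets $B(x,D)\cap B(y,D)$ over the edges
$xy\in C_\eps$. Each of these sets is connected, since it contains every
geodesic from one of its points to $x$. Each also contains all endpoints of
$C_\eps$. Thus $V_\eps$ is non-empty, connected and of bounded size. If $\eps$
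is an edge of $T_v$, then $C_\eps$ lies in $B(v,2D)$. As the cuts are distinct,
this bounds the size of $T_v$ and proves (1).

It follows that there are finitely many orbits of pairs $(v,t)$ with
$v\in V_t$. Hence the $\Gamma_t$ fall into finitely many isomorphism classes,
and the stabiliser of $t$ acts quasi-transitively on $\Gamma_t$.

Choose a vertex $a_\eps\in V_\eps$ for each $\eps$. Fix $t$, and define a
retraction $\sigma\colon V\to V_t$ as follows. For $v\notin V_t$ put
$\sigma(v)=a_\eps$, where $\eps$ is the edge at $t$ pointing towards $T_v$. If
an edge of $\Gamma$ has no endpoint in $V_t$, then its endpoints have the same
image. If it has exactly one, then the two images lie in a common set
$V_\eps\subset V_t$. By (1), $\Gamma_t$ is connected and
$\sigma\colon\Gamma\to\Gamma_t$ is Lipschitz.

Send each edge $uv$ to a geodesic of $\Gamma_t$ between $\sigma(u)$ and
$\sigma(v)$, and extend additively. This map fixes the cycles of $\Gamma_t$,
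and sends cycles of bounded length to sums of cycles of bounded length. So
$\Gamma_t$ is coarsely acyclic.

Finally, suppose that a finite cut of $\Gamma_t$ splits $V_t$ into two infinite
sets. Their preimages under $\sigma$ define a cut $C$ of $\Gamma$. Every edge
of $C$ has an endpoint in $V_t$ at bounded distance from the original cut. So
$C$ is finite, and is a finite sum of cuts $C_\eps$. For every $\eps$, the map
$\phi$ sends $V_t\setminus V_\eps$ into the component of $T-\eps$ containing
$t$. So each $C_\eps$ leaves all but finitely many vertices of $V_t$ on one
side. The same is then true of $C$, a contradiction.
\end{proof}

\subsection{Assembling the pieces}

We can now deduce the main theorem.

\mainresult*

\begin{proof}
Assume (1). Subdividing all edges equally preserves the hypotheses on $\Gamma$
and its quasi-isometry type. So by Lemma~\ref{lem:subdivide} we may assume that
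$\Gamma$ has a gluing. Then so does each of the subgraphs $\Gamma_t$.

Each $\Gamma_t$ in fact has a gluing whose classes have bounded diameter in
$\Gamma_t$. If $\Gamma_t$ is one-ended, this follows from
Proposition~\ref{prop:parts}(2) and Theorem~\ref{thm:one}. If it is finite,
identify all its vertices. As there are finitely many isomorphism classes, we
may take the bound to be independent of $t$.

Form a graph $\Lambda$ from the disjoint union of the $\Gamma_t$ by adding, for
each edge $\eps=st$ of $T$, one edge between the copies of $a_\eps$ in
$\Gamma_s$ and $\Gamma_t$. By Proposition~\ref{prop:parts}(1), the fibres of
the natural map $\Lambda\to\Gamma$ have bounded diameter. The chosen gluings
together define an equivalence relation $\sim$ on $V(\Lambda)$ whose classes
have bounded diameter. By Lemma~\ref{lem:qi}, both maps
\[
\Gamma\longleftarrow\Lambda\longrightarrow\Lambda/{\sim}
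\]
are quasi-isometries. The graph $\Lambda/{\sim}$ consists of the planar graphs
$\Gamma_t/{\sim}$ joined by bridges. Its finite subgraphs are therefore planar,
and so it is planar by Theorem~\ref{thm:compact}. Deleting loops and repeated
edges does not change its metric, and (2) follows.

Conversely, let $f$ be a quasi-isometry from $\Gamma$ to a planar graph $H$.
For each edge $uv$ of $\Gamma$, choose a geodesic from $f(u)$ to $f(v)$. These
geodesics have length at most some $\ell$. Those through a vertex $z$ come from
edges lying in $f^{-1}(B(z,\ell))$, a set of bounded diameter and hence of
bounded size. Their union is thus a connected planar graph $H'$ of bounded
degree, and $f\colon\Gamma\to H'$ is regular. Now (1) follows from
Theorem~\ref{thm:BS}.
\end{proof}

\end{document}
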